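\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title{Finite Algebras with Intermediate Free Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The free spectrum of a finite group, or of any finite algebra in a congruence modular variety, is either at most $2^{n^c}$ or at least $2^{2^{cn}}$. We show that this gap does not exist for finite algebras in general. There is a three-element algebra with one ternary operation whose $n$-generated free algebra has $2^{2^{n^{\alpha+o(1)}}}$ elements, where $\alpha=\log_3 2$. For any $0<\rho<\sigma<1$ there is a three-element algebra with one operation whose free spectrum eventually lies between $2^{2^{n^\rho}}$ and $2^{2^{n^\sigma}}$. We deduce that an idempotent strong Maltsev condition forces the gap exactly when it fails in semilattices, and we obtain finitely generated varieties whose generative complexity is strictly between doubly and triply exponential.
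\end{abstract}

\maketitle

\section{Introduction}

Our subject is the rate at which the free algebras of a finitely generated variety can grow. Let $\A$ be a finite algebra in a finite language. The \textit{free spectrum} of $\A$ is the function $f_\A$ for which $f_\A(n)$ is the size of the free algebra on $n$ generators in the variety $\V(\A)$. Equivalently, $f_\A(n)$ is the number of $n$-ary term operations of $\A$. Counting all operations gives $f_\A(n)\leq |A|^{|A|^n}$. We call $f_\A$
\begin{itemize}
\item \textit{log-polynomial} if $f_\A(n)\leq 2^{n^c}$ for some $c>0$ and all large $n$,
\item \textit{doubly exponential} if $f_\A(n)\geq 2^{2^{cn}}$ for some $c>0$ and all large $n$, and
\item \textit{intermediate} if it is neither.
\end{itemize}

Much of the theory of free spectra consists of gap theorems. G. Higman \cite{Hig} and P. M. Neumann \cite{Neu} showed that a finite group has a log-polynomial free spectrum if it is nilpotent, and a doubly exponential one otherwise. D. Hobby and R. McKenzie \cite[Chapter 12]{HM} and J. Berman \cite{Ber} obtained further gaps from tame congruence theory. By theorems of J. Berman and W. Blok \cite{BB} and K. Kearnes \cite{Kea}, no finite algebra in a congruence modular variety has an intermediate free spectrum. The boundary of doubly exponential growth has also been investigated for monoids \cite{Sei,Dol}, and the fastest rates of growth for groups and rings in \cite{Ols}. If one counts the subuniverses of $\A^n$ instead of the term operations, then the gap holds for \textit{every} finite algebra: the count is log-polynomial if $\A$ has a cube term, and doubly exponential if it does not \cite{BIMMVW}.

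These results leave open whether every finite algebra in a finite language has a log-polynomial or a doubly exponential free spectrum. We know of no earlier answer to this question.

We show that the answer is no. Take the majority operation on $\{0,1\}$, adjoin an absorbing element $\infty$, and change the value to $\infty$ on the three inputs with exactly two $1$'s. The resulting three-element algebra $\A$ satisfies
\[
c_1\, n^{\log_3 2}\ \leq\ \log\log f_\A(n)\ \leq\ c_2\, n^{\log_3 2}\log n
\]
for positive constants $c_1,c_2$ and all large $n$. With one operation of larger arity, we can confine $\log\log f_\A(n)$ between $n^\rho$ and $n^\sigma$ for any given $0<\rho<\sigma<1$. We then determine which idempotent strong Maltsev conditions force the gap, and give applications to groupoids and to generative complexity.

We use an absorbing element, as in J. Shriner's work on the subpower membership problem \cite{Shr}. He adjoins an absorbing element to an algebra and adds operations which return the value prescribed by a set of linear identities, or the absorbing element when no value is prescribed. He then examines a term whose value in a direct power avoids the absorbing element, and shows that the new operations can be removed from it, provided that no cube identities are entailed. (Related uses of an absorbing element are the one-point completions of \cite{KKS} and the flat extensions of \cite{Jac}.) Our operations obey cube identities on $\{0,1\}$, but only when the value to be returned is $0$. They can no longer be removed, and we prove a quantitative statement instead: a generated tuple which avoids $\infty$ is a product of at most $n^{1/\beta}$ of the $n$ generators, for a constant $\beta>1$.

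\section{Preliminaries}

All languages are finite, $\log$ denotes the logarithm to base $2$, and $[n]=\{1,\dots,n\}$. For a term $p$ in the variables $x_1,\dots,x_n$, we write $\var(p)$ for the set of $i\in[n]$ such that $x_i$ occurs in $p$. A subalgebra of a power of $\A$ with at most $n$ generators has at most $f_\A(n)$ elements.

For integers $2\leq k<d$, let $\A_{k,d}=\langle\{0,1,\infty\};h\rangle$, where
\[
h(x_1,\dots,x_d)=
\begin{cases}
1 &\text{if every } x_i \text{ is } 1,\\
0 &\text{if no } x_i \text{ is } \infty \text{ and fewer than } k \text{ of the } x_i \text{ are } 1,\\
\infty &\text{otherwise.}
\end{cases}
\]
The operation $h$ is idempotent, and $\infty$ is absorbing for it. The algebra described in the introduction is $\A_{2,3}$. We will use the terms
\[
u(x,y)=h(x,\dots,x,y)\qquad\text{and}\qquad x\wedge y=u(u(x,y),u(y,x)).
\]
Since $u(1,0)=\infty$, we have $x\wedge x=x$, and $x\wedge y=\infty$ whenever $x\neq y$. Hence $\wedge$ is a semilattice operation.

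Let $\cl$ be a closure operator on a finite set $N$. For $S,Z\subseteq N$, the \textit{rank of $S$ over $Z$} is
\[
r(S\mid Z)=\min\{|R| : R\subseteq N \text{ and } S\subseteq\cl(Z\cup R)\}.
\]
We do not assume the exchange property. The following \textit{rank properties} hold for all $S,T,Z\subseteq N$:
\begin{enumerate}
\item $r(S\mid Z)\leq|S\setminus Z|$.
\item If $S\subseteq\cl(T)$, then $r(S\mid Z)\leq r(T\mid Z)$.
\item $r(S\cup T\mid Z)\leq r(S\mid Z)+r(T\mid Z\cup S)\leq r(S\mid Z)+r(T\mid Z)$.
\end{enumerate}
For the first inequality in (3), note that $S\subseteq\cl(Z\cup R)$ and $T\subseteq\cl(Z\cup S\cup R')$ imply $S\cup T\subseteq\cl(Z\cup R\cup R')$. The rest is immediate from the definition.

We also need two inequalities. The second is the one behind the theorem of D. Woodall \cite{Woo} and of D. Hajela and P. Seymour \cite{HS} on sums of subsets of $\{0,1\}^n$. We include a proof of it for completeness.

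\begin{lemma}\label{ineq}
\leavevmode
\begin{enumerate}
\item[{\rm(i)}] Let $k\geq2$, $\beta\geq1$, and $0<\gamma\leq(k-1)k^{-\beta}$. If $1/k\leq x\leq1$, then
\[
x^\beta+(1-x)^\gamma\geq1.
\]
\item[{\rm(ii)}] Let $\beta=\log3$ and $\gamma=\beta/2$. If $0\leq x\leq y\leq1$, then
\[
(xy)^\gamma+(1-x)^\gamma\bigl(y^\gamma+(1-y)^\gamma\bigr)\geq1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $x=1$ is clear, so it suffices to show that
\[
\psi(x)=\gamma\ln(1-x)-\ln(1-x^\beta)
\]
is nonnegative on $[1/k,1)$. We have $\psi(1/k)\geq-\gamma/(k-1)+k^{-\beta}\geq0$. Since $1-x^\beta\leq\beta(1-x)$ and $x^{\beta-1}\geq k^{1-\beta}>\gamma$, we also have
\[
\psi'(x)=\frac{\beta x^{\beta-1}}{1-x^\beta}-\frac{\gamma}{1-x}\geq\frac{x^{\beta-1}-\gamma}{1-x}>0.
\]

(ii) Since $\gamma<1$, the left side is concave in $x$, so we need only check $x=0$ and $x=y$. At $x=0$ it equals $y^\gamma+(1-y)^\gamma\geq1$. At $x=y$ we must show
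\[
y^{2\gamma}+(y(1-y))^\gamma+(1-y)^{2\gamma}\geq1.
\]
By symmetry and continuity, we may assume $1/2\leq y<1$. Write $y/(1-y)=e^{2v}$ with $v\geq0$. After division by $(y(1-y))^\gamma$, the inequality says that
\[
\varphi(v)=\ln(1+2\cosh\beta v)-\beta\ln(2\cosh v)
\]
is nonnegative. Now $\varphi(0)=0$, and $\varphi(v)\to0$ as $v\to\infty$. For $v>0$, the derivative $\varphi'(v)$ has the same sign as
\[
\frac{2\sinh((\beta-1)v)-\sinh v}{v}=\sum_{j\geq0}\frac{2(\beta-1)^{2j+1}-1}{(2j+1)!}\,v^{2j}.
\]
As $\beta-1=0.584\ldots$, the constant term of this series is positive and all other coefficients are negative. So $\varphi$ first increases from $0$ and then decreases to $0$, which gives $\varphi\geq0$.
\end{proof}

\section{Free Spectra and Absorbing Elements}

Our main theorem bounds the free spectrum of $\A_{k,d}$ from both sides.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
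\item[{\rm(i)}] Let $k,t\geq2$ be integers, let $d=t(k-1)+1$, and let $\A=\A_{k,d}$. Let $\beta\geq1$ be a real number such that either $\beta k^\beta\leq d-1$ or $(k,d,\beta)=(2,3,\log3)$. Then for all $n\geq2d$,
\[
\left(\frac{n}{2d^2}\right)^{\log k/\log d}\leq\ \log\log f_\A(n)\ \leq\ (d+1)\,n^{1/\beta}\log n+1.
\]
\item[{\rm(ii)}] In particular, $\log\log f_{\A_{2,3}}(n)=n^{\log_32+o(1)}$, so $\A_{2,3}$ has an intermediate free spectrum.
\item[{\rm(iii)}] For any $0<\rho<\sigma<1$, there are $k$ and $d$ such that
\[
2^{2^{n^\rho}}\leq f_{\A_{k,d}}(n)\leq2^{2^{n^\sigma}}\quad\text{for all large } n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We begin with the lower bound. The generators will come from a tensor power of a Reed--Solomon code, which is also the pattern of evaluations in Karatsuba--Toom multiplication. Let $K$ be a finite field of characteristic $2$ with $d\leq|K|<2d$, and fix distinct elements $\lambda_1,\dots,\lambda_d\in K$. Define vector spaces over $K$ by $Y_0=K$ and $Y_{\ell+1}=(Y_\ell)^k$, so that $|Y_\ell|=|K|^{k^\ell}$. For $y\in Y_\ell$, let $\delta_y\in\{0,1\}^{Y_\ell}$ be the characteristic function of $\{y\}$.

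\begin{claim}\label{lower}
For every $\ell\geq0$, some subalgebra of $\A^{Y_\ell}$ with at most $|K|d^\ell+1$ generators contains $\{0,\infty\}^{Y_\ell}$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
We first construct sets $X_\ell\subseteq\{0,1\}^{Y_\ell}$ of size at most $|K|d^\ell$ such that $\delta_y\in\langle X_\ell\rangle$ for all $y\in Y_\ell$. Let $X_0=\{\delta_y : y\in K\}$. Given $X_\ell$, define $\pi_i\colon Y_{\ell+1}\to Y_\ell$ for $i\in[d]$ by
\[
\pi_i(y_0,\dots,y_{k-1})=y_0+\lambda_iy_1+\dots+\lambda_i^{k-1}y_{k-1},
\]
and let $X_{\ell+1}=\{g\circ\pi_i : g\in X_\ell,\ i\in[d]\}$.

Fix $y\in Y_{\ell+1}$. The map $g\mapsto g\circ\pi_i$ is a homomorphism from $\A^{Y_\ell}$ to $\A^{Y_{\ell+1}}$, so $c_i=\delta_{\pi_i(y)}\circ\pi_i$ lies in $\langle X_{\ell+1}\rangle$. We have $c_i(z)=1$ exactly when $\pi_i(z-y)=0$. This holds for every $i$ if $z=y$. If $z\neq y$, it holds for fewer than $k$ values of $i$, because a $k\times k$ Vandermonde matrix with distinct nodes is invertible. Therefore $h(c_1,\dots,c_d)=\delta_y$, which completes the construction.

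Now add the constant tuple $\overline0$ to $X_\ell$. The tuple $u(\delta_y,\overline0)$ is $\infty$ at $y$ and $0$ elsewhere. Every member of $\{0,\infty\}^{Y_\ell}$ other than $\overline0$ is obtained from such tuples by applying $\wedge$.
\end{proof}

Given $n\geq2d$, let $\ell\geq 0$ be the largest integer with $|K|d^\ell<n$. Then $d^\ell\geq n/(2d^2)$. By Claim~\ref{lower} we have $f_\A(n)\geq2^{|Y_\ell|}$, and so
\begin{equation}\label{eq:lower}
\log\log f_\A(n)\geq\log|Y_\ell|\geq k^\ell\geq\left(\frac{n}{2d^2}\right)^{\log k/\log d}.
\end{equation}

For the upper bound, we first study a single term whose value avoids the absorbing element. Let $D$ be a set, let $a_1,\dots,a_n\in\{0,1\}^D$, and let $p$ be a term such that
\[
p^{\A^D}(a_1,\dots,a_n)\in\{0,1\}^D.
\]
For $S\subseteq[n]$, let $a_S$ be the coordinatewise product of the $a_i$ with $i\in S$, where $a_\emptyset$ is constantly $1$. Since $\infty$ is absorbing, the value of each subterm $q$ of $p$ also lies in $\{0,1\}^D$. Whenever $h$ does not return $\infty$, it returns the product of its arguments. Thus
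\begin{equation}\label{eq:product}
q^{\A^D}(a_1,\dots,a_n)=a_{\var(q)}\quad\text{for every subterm } q \text{ of } p.
\end{equation}

Let $N=\var(p)$, and for $S\subseteq N$ define
\[
\cl(S)=\{i\in N : a_S\leq a_i\}.
\]
This is a closure operator on $N$, and $a_{\cl(S)}=a_S$. Let $r$ be its rank function.

Consider a subterm $q=h(q_1,\dots,q_d)$ of $p$. If $k$ of the $q_i$ have the value $1$ in some coordinate, then all of them do, for otherwise $q$ would have the value $\infty$ there. By \eqref{eq:product}, this means that
\begin{equation}\label{eq:span}
\var(q)\subseteq\cl\Bigl(\,\bigcup_{i\in I}\var(q_i)\Bigr)\quad\text{for every $k$-element set } I\subseteq[d].
\end{equation}
We will deduce from \eqref{eq:span} that $|N|\geq r(N\mid\emptyset)^\beta$. The difficulty is that the subterms $q_i$ may share variables. To avoid counting a variable twice, we prove a stronger statement, which counts only the variables lying outside $t$ given sets.

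\begin{claim}\label{rank}
Let $\gamma=\beta/t$. If $q$ is a subterm of $p$, $S=\var(q)$, and $Z_1,\dots,Z_t\subseteq N$, then
\[
|S\setminus(Z_1\cup\dots\cup Z_t)|\ \geq\ \prod_{j=1}^t r(S\mid Z_j)^\gamma.
\]
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Write $Z=Z_1\cup\dots\cup Z_t$, $r_j=r(S\mid Z_j)$, and $W=\prod_j r_j^\gamma$. We argue by induction on the length of $q$ and, for fixed $q$, by induction on $|S\setminus Z|$. We may assume that every $r_j$ is positive.

If $q$ is a variable, then rank property (1) gives $r_j=1$ and $S\cap Z_j=\emptyset$ for all $j$, so both sides equal $1$. Suppose then that $q=h(q_1,\dots,q_d)$, and put
\[
S_i=\var(q_i),\qquad \xi_{ij}=\frac{r(S_i\mid Z_j)}{r_j}\qquad(i\in[d],\ j\in[t]).
\]
By rank property (2), $0\leq\xi_{ij}\leq1$. By \eqref{eq:span} and rank properties (2) and (3),
\begin{equation}\label{eq:sum}
\sum_{i\in I}\xi_{ij}\geq1\quad\text{for every } j \text{ and every $k$-element set } I\subseteq[d].
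\end{equation}

\medskip
\noindent\textit{Case 1: $\beta k^\beta\leq d-1$.} Here $\gamma\leq(k-1)k^{-\beta}$. By \eqref{eq:sum}, for each $j$ there are at most $k-1$ indices $i$ with $\xi_{ij}<1/k$. Since $d>t(k-1)$, we can fix $i$ such that $\xi_{ij}\geq1/k$ for all $j$. Renumber the sets $Z_j$ so that $x=\xi_{i1}$ is the least of $\xi_{i1},\dots,\xi_{it}$.

The set $S\setminus Z$ is the disjoint union of $S_i\setminus Z$ and $S\setminus(Z\cup S_i)$. The induction hypothesis for $q_i$ gives
\[
|S_i\setminus Z|\geq\prod_{j=1}^t(\xi_{ij}r_j)^\gamma\geq x^\beta W>0.
\]
In particular, $|S\setminus(Z\cup S_i)|<|S\setminus Z|$, so the induction hypothesis also applies to $q$ with the sets $Z_1\cup S_i,Z_2,\dots,Z_t$. By rank property (3), we have $r(S\mid Z_1\cup S_i)\geq(1-x)r_1$, and hence
\[
|S\setminus(Z\cup S_i)|\geq(1-x)^\gamma W.
\]
Adding the two estimates and using Lemma~\ref{ineq}(i), we obtain $|S\setminus Z|\geq W$.

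\medskip
\noindent\textit{Case 2: $(k,d,\beta)=(2,3,\log3)$.} Here $t=2$. Renumber the subterms $q_i$ and the sets $Z_j$ so that $\xi_{12}$ is the largest of the six numbers $\xi_{ij}$. Put $x=\xi_{11}$, $y=\xi_{12}$, and $w=\xi_{22}$. Then $x\leq y$, and \eqref{eq:sum} gives $1-y\leq w\leq y$.

For $i\neq i'$ we have $S\subseteq\cl(S_i\cup S_{i'})$ by \eqref{eq:span}, so rank properties (2) and (3) give
\[
r(S_{i'}\mid Z_j\cup S_i)\geq(1-\xi_{ij})\,r_j.
\]
Using this, we apply the induction hypothesis to $q_1$, $q_2$, and $q_3$, with the pairs of sets $(Z_1,Z_2)$, $(Z_1\cup S_1,Z_2)$, and $(Z_1\cup S_1,Z_2\cup S_2)$ respectively:
\begin{align*}
|S_1\setminus Z|&\geq(xy)^\gamma\,W,\\
|S_2\setminus(Z\cup S_1)|&\geq(1-x)^\gamma w^\gamma\,W,\\
|S_3\setminus(Z\cup S_1\cup S_2)|&\geq(1-x)^\gamma(1-w)^\gamma\,W.
\end{align*}
The three sets on the left are disjoint, and their union is $S\setminus Z$. The function $v\mapsto v^\gamma+(1-v)^\gamma$ is concave and has equal values at $1-y$ and $y$, so $w^\gamma+(1-w)^\gamma\geq y^\gamma+(1-y)^\gamma$. Adding the three estimates and using Lemma~\ref{ineq}(ii), we again obtain $|S\setminus Z|\geq W$.
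\end{proof}

Let $s=\lfloor n^{1/\beta}\rfloor$. The next claim is loosely analogous to the elimination step in \cite{Shr}.

\begin{claim}\label{short}
If $a_1,\dots,a_n,b\in\{0,1\}^D$ and $b\in\langle a_1,\dots,a_n\rangle$, then $b=a_R$ for some nonempty $R\subseteq[n]$ with $|R|\leq s$.
\end{claim}

\begin{proof}
\renewcommand{\qedsymbol}{$\blacksquare$}
Choose a term $p$ with $p^{\A^D}(a_1,\dots,a_n)=b$, and define $N$, $\cl$, and $r$ as above. Claim~\ref{rank}, with $q=p$ and every $Z_j$ empty, gives $r(N\mid\emptyset)^\beta\leq|N|\leq n$. So $\cl(R)=N$ for some $R\subseteq N$ with $|R|\leq s$. Since $s\geq1$ and $N\neq\emptyset$, we may take $R$ to be nonempty. Then $b=a_N=a_R$ by \eqref{eq:product}.
\end{proof}

We can now count term operations. For a term $p(x_1,\dots,x_n)$, let
\[
D_p=\{z\in\{0,1\}^n : p^\A(z)\neq\infty\}.
\]
For $z\in\{0,1\}^n$ and $R\subseteq[n]$, write $z_R=\prod_{i\in R}z_i$. The operation $p^\A$ depends only on the coordinates in $\var(p)$, and it returns $\infty$ if one of them is $\infty$. On $\{0,1\}^n$, it returns $z_{\var(p)}$ if $z\in D_p$ and $\infty$ if not. Hence $p^\A$ is determined by $\var(p)$ and $D_p$, and it remains to bound the number of sets $D_p$.

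Apply Claim~\ref{short} with $D=D_p$ and $a_i(z)=z_i$. For each subterm $q$ of $p$, we get a nonempty set $R(q)\subseteq[n]$ of size at most $s$ such that
\[
q^\A(z)=z_{R(q)}\quad\text{for all } z\in D_p.
\]
For a variable $x_i$ we take $R(x_i)=\{i\}$. Let $E_p$ be the set of tuples
\[
\bigl(R(q),R(q_1),\dots,R(q_d)\bigr),
\]
where $q=h(q_1,\dots,q_d)$ ranges over the subterms of $p$ which are not variables. Then for $z\in\{0,1\}^n$,
\[
z\in D_p\iff h(z_{R_1},\dots,z_{R_d})=z_{R_0}\ \text{ for all }(R_0,\dots,R_d)\in E_p.
\]
The forward implication holds by the choice of the sets $R(q)$. Conversely, if $z$ satisfies the equations on the right, then induction on subterms gives $q^\A(z)=z_{R(q)}$ for every subterm $q$ of $p$. In particular, $p^\A(z)\neq\infty$.

Thus $D_p$ is determined by $E_p$. There are at most $n^s$ nonempty subsets of $[n]$ of size at most $s$, so there are at most $2^{n^{s(d+1)}}$ possibilities for $E_p$. Allowing $2^n$ possibilities for $\var(p)$, we get
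\[
\log f_\A(n)\leq n+n^{s(d+1)}\leq2\,n^{s(d+1)}.
\]
Taking logarithms once more gives the upper bound in (i).

(ii) Apply (i) with $(k,d,\beta)=(2,3,\log3)$. Both $\log k/\log d$ and $1/\beta$ equal $\log_32$.

(iii) Fix $\beta$ with $1/\sigma<\beta<1/\rho$, so that $\beta>1$. For $k\geq2$, let $t=\lceil\beta k^\beta/(k-1)\rceil$ and $d=t(k-1)+1$. Then $t\geq2$ and
\[
\beta k^\beta\leq d-1<d\leq(\beta+1)k^\beta.
\]
So (i) applies, and $\log k/\log d\to1/\beta$ as $k\to\infty$. Choose $k$ with $\log k/\log d>\rho$. Since also $1/\beta<\sigma$, part (i) gives $n^\rho\leq\log\log f_{\A_{k,d}}(n)\leq n^\sigma$ for all large $n$.
\end{proof}

\section{Applications}

We draw three consequences from Theorem~\ref{main}. The first combines it with the known gap theorems to decide which idempotent strong Maltsev conditions exclude intermediate growth. The other two concern groupoids and generative complexity.

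We will use a standard observation. Suppose that a finite algebra $\CC\in\V(\B)$ has polynomials which induce both lattice operations on some two-element subset. Distinct nonempty families of $\lfloor n/2\rfloor$-element sets of variables give distinct joins of meets, so for $n\geq 2$,
\begin{equation}\label{eq:lattice}
f_\B(n+|C|)\geq|\mathrm{Pol}_n(\CC)|\geq2^{\binom{n}{\lfloor n/2\rfloor}}-1.
\end{equation}
Thus $f_\B$ is doubly exponential. By Post's classification \cite{Post}, a two-element algebra which does not have both lattice operations as polynomials has at most $2^{n+1}$ polynomial operations of arity $n$. So three is the least possible size of an algebra with an intermediate free spectrum.

A \textit{strong Maltsev condition} $\M$ is a finite set of identities in finitely many operation symbols. An algebra \textit{satisfies} $\M$ if it has term operations for which these identities hold. We call $\M$ \textit{idempotent} if its identities imply $g(x,\dots,x)\approx x$ for each of its symbols $g$.

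\begin{corollary}\label{maltsev}
For an idempotent strong Maltsev condition $\M$, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] Every finite algebra which satisfies $\M$ has a log-polynomial or a doubly exponential free spectrum.
\item[{\rm(ii)}] The two-element semilattice does not satisfy $\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) $\Rightarrow$ (ii) If the two-element semilattice satisfies $\M$, then so does every semilattice. Since $\wedge$ is a term operation of $\A_{2,3}$, this algebra satisfies $\M$. Then (i) fails by Theorem~\ref{main}(ii).

(ii) $\Rightarrow$ (i) This direction is a combination of known results. Let $\B$ be a finite algebra which satisfies $\M$, and suppose that $f_\B$ is not doubly exponential. A locally finite variety satisfying an idempotent Maltsev condition which fails in semilattices omits the tame congruence types $\mathbf1$ and $\mathbf5$ \cite[Theorem 9.8]{HM}. A trace of type $\mathbf3$ or $\mathbf4$ is a two-element set on which polynomials induce both lattice operations, so by \eqref{eq:lattice} the variety $\V(\B)$ omits these types too. A locally finite variety which admits only type $\mathbf2$ is congruence permutable \cite[Theorem 7.11]{HM}, and hence congruence modular.

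By \cite{Kea}, a finite algebra in a congruence modular variety whose free spectrum is not doubly exponential is a direct product of nilpotent algebras of prime power size. By \cite{BB}, such a product in a finite language has a log-polynomial free spectrum.
\end{proof}

The operation $h$ can be traded for a binary operation at the cost of a larger universe. The construction is a reduct of a matrix power, in the spirit of McKenzie's type reduction \cite{McK}.

\begin{corollary}\label{groupoid}
There is a $27$-element groupoid $\GG$ such that
\[
\log\log f_\GG(n)=n^{\log_32+o(1)}.
\]
\end{corollary}

\begin{proof}
Let $\A=\A_{2,3}$, and let $\GG=\langle A^3;*\rangle$, where
\[
(x_1,x_2,x_3)*(y_1,y_2,y_3)=(x_2,x_3,h(y_1,y_2,y_3)).
\]
Each coordinate of an $n$-ary term operation of $\GG$ is a $3n$-ary term operation of $\A$, so $f_\GG(n)\leq f_\A(3n)^3$.

For $b,c,e\in A^3$ we have $((b*b)*c)*e=(h(b),h(c),h(e))$. Translate each term $p$ of $\A$ into a term $p'$ of $\GG$ by setting $x_i'=x_i$ and
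\[
h(p_1,p_2,p_3)'=((p_1'*p_1')*p_2')*p_3'.
\]
Write $\hat z=(z,z,z)$ for $z\in A$. Since $h$ is idempotent, induction on $p$ gives
\[
h\bigl((p')^{\GG}(\hat z_1,\dots,\hat z_n)\bigr)=p^\A(z_1,\dots,z_n).
\]
So $(p')^\GG$ determines $p^\A$, and $f_\GG(n)\geq f_\A(n)$. The result now follows from Theorem~\ref{main}(ii).
\end{proof}

Following J. Berman and P. Idziak \cite{BI}, the \textit{generative complexity} of $\V(\A)$ is the function $G_\A$ which counts, up to isomorphism, the algebras in $\V(\A)$ with at most $n$ generators. Each of these algebras is a quotient of the free algebra on $n$ generators, so
\begin{equation}\label{eq:G}
G_\A(n)\leq2^{f_\A(n)^2}.
\end{equation}
In particular, $G_\A$ is at most triply exponential. Our algebras give growth strictly between the doubly and triply exponential levels.

\begin{corollary}\label{generative}
For $\A=\A_{2,3}$, we have $\log\log\log G_\A(n)=n^{\log_32+o(1)}$. For any $0<\rho<\sigma<1$, there is a three-element algebra $\A$ such that
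\[
n^\rho\leq\log\log\log G_\A(n)\leq n^\sigma\quad\text{for all large } n.
\]
\end{corollary}

\begin{proof}
Let $\A$ and $\beta$ be as in Theorem~\ref{main}(i). By \eqref{eq:G},
\[
\log\log\log G_\A(n)\leq\log\log f_\A(n)+1=O(n^{1/\beta}\log n).
\]

For the lower bound, choose $\ell$ as in \eqref{eq:lower}, and let $Y=Y_\ell$ and $m=|Y|$. By Claim~\ref{lower}, some $\B\leq\A^Y$ with at most $n$ generators contains $\{0,\infty\}^Y$. For a family $\UU$ of $\lfloor m/2\rfloor$-element subsets of $Y$, let
\[
J_\UU=\{b\in B : b^{-1}(\infty)\text{ contains a member of }\UU\cup\{Y\}\}.
\]
Since $\infty$ is absorbing, $h$ returns a member of $J_\UU$ whenever one of its arguments is in $J_\UU$. So collapsing $J_\UU$ to a single class defines a congruence of $\B$. This class contains the constant tuple $\infty$, and it determines $\UU$ because $\{0,\infty\}^Y\subseteq B$. Hence distinct families give distinct congruences.

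A fixed quotient of $\B$ has at most $3^m$ elements, so there are at most $3^{mn}$ homomorphisms from $\B$ onto it. Each isomorphism type therefore arises from at most $3^{mn}$ congruences. By \eqref{eq:lower} we have $m\geq n$ for large $n$. Thus, for large $n$,
\[
\log G_\A(n)\geq\binom{m}{\lfloor m/2\rfloor}-mn\log3\geq2^{m/2}.
\]
Using \eqref{eq:lower} again, we get
\[
\log\log\log G_\A(n)\geq\log m-1=\Omega(n^{\log k/\log d}).
\]
Both statements follow by choosing $k$, $d$, and $\beta$ as in the proofs of parts (ii) and (iii) of Theorem~\ref{main}.
\end{proof}

The two bounds for $\log\log f_{\A_{2,3}}(n)$ differ by a factor of order $\log n$, and we have not determined the exact order. Theorem~\ref{main}(iii) shows that there is no gap between any two exponents in the interval $(0,1)$. It does not exclude a narrower gap immediately above the log-polynomial range.

\begin{question}
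If a finite algebra $\A$ in a finite language has a free spectrum which is not log-polynomial, must there be an $\varepsilon>0$ such that $f_\A(n)\geq2^{2^{n^\varepsilon}}$ for all large $n$?
\end{question}

\end{document}
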